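\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
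\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\lp}{loop}

\title[Elliptic curves in toric varieties]{Elliptic curves in toric varieties: virtual counts, enumerative counts, and subtori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the difference between the logarithmic Gromov--Witten class of genus one curves in a toric variety and the class of well-spaced curves, which gives the enumerative count. The formula holds in the Chow group, in every dimension and for all contact orders. Its terms are indexed by the dimension of the subtorus into which a genus one subcurve maps. For threefolds we evaluate every term. The answer is a multiple of the genus zero invariant together with an explicit count of tropical curves with a planar cycle. In particular, the difference is in general not a genus zero correction. This extends and corrects a relation of Koyama.
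\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elliptic curves in a toric variety $X$, with prescribed tangency to the boundary, can be counted in two ways. Logarithmic Gromov--Witten theory \cite{AC14,GS13} gives a rational number $L$. The space of well-spaced maps of Ranganathan--Santos-Parker--Wise \cite{RSWII} gives the enumerative count $W$, for which Cela and Koyama have proved a tropical correspondence theorem \cite{CK26}. This paper answers the following question.
\begin{center}
(Q) What is the difference between $W$ and $L$?
\end{center}

For threefolds, Koyama \cite[Theorem A]{Koy26} states a relation
\begin{equation}\label{eq:koyama}
W=L+E_1+\tfrac1{24}E_0 .
\end{equation}
Here $E_0$ is a sum over the vertices of rational tropical curves, and $E_1$ is the part of $W$ that comes from non-rigid well-spaced tropical curves. We prove an identity of cycle classes in every dimension and evaluate it completely for threefolds. The outcome shows that \eqref{eq:koyama} has to be amended; see Section~\ref{sec:amend}.

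\subsection{The relation in every dimension}

Let $X$ be a smooth projective toric variety of dimension $r$, with torus $T$ and cocharacter lattice $N$. Fix contact orders $\Delta=(u_1,\dots,u_n)\in N^n$ which sum to zero and span $N_\QQ$. Zero vectors are allowed. Let $\cM$ be the space of genus one logarithmic stable maps of degree $\Delta$. It has virtual dimension $n$. Let $\Mt\to\cM$ be its modification by radial alignments, and let $\cW\subset\Mt$ be the closure of the locus of smooth curves meeting $T$. Well-spaced invariants are integrals over $[\cW]$.

The space of radially aligned curves has a boundary divisor $D_\pi$ for each partition $\pi$ of $\{1,\dots,n\}$ other than the partition into singletons. Put
\[
u_S=\sum_{i\in S}u_i,\qquad V_\pi=\operatorname{Span}_\QQ(u_S: S\in\pi),\qquad \rk\pi=\dim V_\pi,
\]
\[
D_j=\sum_{\rk\pi=j}D_\pi,\qquad \delta_j=D_0+\dots+D_{j-1}.
\]
A map lying over $D_j$ has a genus one subcurve which maps, in the logarithmic sense, to a translate of a $j$-dimensional subtorus. The locus $\cM_j\subset\Mt$ of such maps carries a class $[\cM_j]^\vir$ of dimension $n+r-j-1$, defined by the obstruction theory of that subtorus. It contains a substack $\cW_j$ of exactly this dimension, obtained by imposing the equations of well-spacedness for the subtorus alone. Both are constructed in Definition~\ref{def:W}.

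Let $\lambda$ be the Hodge class, and write $\{\,\cdot\,\}_k$ for the part of degree $k$. Set
\[
A_j=\left\{\frac{(1-\lambda-\delta_j)^{r-j}}{1+D_j}\right\}_{r-j-1},\qquad
B_j=\left\{\frac{\prod_{a=j+1}^{r}(1-\lambda-\delta_a+\delta_{j+1})}{1+D_j}\right\}_{r-j-1}.
\]

\begin{mainthm}\label{thmA}
In $A_n(\Mt)$ we have
\begin{align}
[\cW]&=[\Mt]^\vir-\sum_{j=0}^{r-1}A_j\cap[\cW_j],\label{eq:A1}\\
[\cW]&=[\Mt]^\vir-\sum_{j=0}^{r-1}B_j\cap[\cM_j]^\vir.\label{eq:A2}
\end{align}
\end{mainthm}

The first identity expresses the virtual class through fundamental classes, and the second expresses the enumerative class through virtual classes. Either may be capped with any insertion, including descendants and boundary conditions. The second also yields a closed formula in terms of logarithmic double ramification divisors (Corollary~\ref{cor:DR}).

\subsection{Threefolds}\label{sec:intro3}

Now let $r=3$. Suppose that all $u_i$ are nonzero, and let $w_i$ be the weight (the lattice length) of $u_i$. Add $m=a+b$ markings of contact order zero, carrying $a$ classes in $H^4(X)$ and $b$ point classes, where $a+2b=n$. Let $\varphi\in H^*(X^m)$ be the product of these classes. Write $W$ and $L$ for the well-spaced and logarithmic invariants, and $L^0$ for the genus zero logarithmic invariant with the same data.

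Regard $\varphi$ as a Minkowski weight on the $a$-dimensional cones $\tau$ of the fan of $X^m$, and fix a generic $v\in N_\RR^m$. A tropical curve in $N_\RR$ \emph{meets the conditions along $\tau$} if $\varphi(\tau)\neq0$ and the position $\ev$ of its $m$ markings lies in $v+\tau$.

Call a genus one tropical curve of degree $\Delta$ \emph{planar} if it is trivalent and the slopes of its cycle span a plane $V$. Its \emph{depth} $\delta$ is the distance from the cycle to the nearest vertex with a slope outside $V$. Its \emph{loop multiplicity} is the index in $V\cap N$ of the lattice generated by the slopes of the cycle. Let $N_\Gamma$ be the lattice of integral deformations (edge lengths and position) of a planar curve $\Gamma$. It has rank $n+m+1$. For $\ell\gg0$ define
\begin{equation}\label{eq:P}
P=\sum_{(\Gamma,\tau)}\varphi(\tau)\,\lp(\Gamma)\,\Bigl|\det\bigl((\ev,\delta)\colon N_\Gamma\to N^m/N_\tau\oplus\ZZ\bigr)\Bigr|,
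\end{equation}
where $\Gamma$ runs over the planar curves of depth $\ell$ meeting the conditions along $\tau$.

\begin{mainthm}\label{thmB}
The sum $P$ is finite and independent of $v$ and $\ell\gg 0$, and
\[
W=L+\frac{w_1^2+\dots+w_n^2-2}{24}\,L^0-P .
\]
\end{mainthm}

Each term is an invariant, and no well-spacedness condition occurs on the right. If the conditions are points and curves meeting $T$, then $P$ is a non-negative integer.

The \emph{transverse} degree of a curve class $\beta$ consists of $\beta\cdot X_\rho$ copies of the generator of each ray $\rho$, where $X_\rho$ is the corresponding divisor. In that case the coefficient of $L^0$ is $(c_1(X)\cdot\beta-2)/24$.

\begin{maincor}\label{corC}
Let $\Delta$ be the transverse degree of $\beta$.
\begin{enumerate}[(i)]
\item If $X$ is Fano and all conditions are points, then $P=0$.
\item If $X=\PP^3$, then $P=0$ for all conditions.
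\item Let $X=\PP^2\times\PP^1$ and $\beta=(d,1)$ with $d\geq3$. Impose one point, one line in a fibre $\PP^2$, and $3d-1$ curves $\mathrm{pt}\times\PP^1$. Then
\[
W=L^0=0,\qquad L=P=2d\,(d!)^3N_d,
\]
where $N_d>0$ is the number of plane elliptic curves of degree $d$ through $3d$ general points.
\end{enumerate}
\end{maincor}

In (iii), no genus zero stable map of class $\beta$ meets the conditions. So the discrepancy between $W$ and $L$ cannot be attributed to rational curves.

\subsection{Ordinary invariants and Koyama's relation}\label{sec:amend}

The terms $E_0$ and $E_1$ are non-negative for the conditions of Corollary~\ref{corC}(iii). Thus \eqref{eq:koyama} would give $W\ge L$ there, whereas $W=0<L$. So \eqref{eq:koyama} does not hold as stated, and Theorem~\ref{thmB} replaces it.

For $\PP^3$, the Getzler--Pandharipande formula \cite{Get97,Pan99,Zin09} says that the number of elliptic curves of degree $d$ is $GW^1+\frac{2d-1}{12}GW^0$. Labelling the boundary points multiplies enumerative counts by $(d!)^4$. Hence Corollary~\ref{corC}(ii) gives
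\[
L=(d!)^4\,GW^1
\]
in every degree, and the inequality of \cite[Corollary B]{Koy26} is always an equality. We regard this last identity as a check, since Parker \cite{Par17} has already compared the two theories for $\PP^3$ using exploded manifolds.

\subsection{Prior work}

The closest work is \cite{Koy26}, from which we take the question and the device of flattening a cycle that lies on a line. Well-spacedness is due to Speyer \cite{Spe14}. Radial alignments, and the logarithmic smoothness of the well-spaced space, are due to \cite{RSWI,RSWII}, following Vakil--Zinger \cite{VZ08}. Our use of Minkowski weights follows \cite{CK26}. Battistella and Nabijou \cite{BN25} computed the Euler characteristics of higher rank double ramification loci by a sum over partitions. They noted that the classes of the closures should differ from the logarithmic cycles by boundary terms. Corollary~\ref{cor:DR} gives those terms.

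For ordinary stable maps, Zinger \cite{Zin08} compared standard and reduced invariants. Reduced theories discard contracted genus one subcurves, so their corrections have genus zero. In Theorem~\ref{thmA} that phenomenon accounts only for the term $j=0$. Reaching the enumerative count requires the other terms, and for $j\geq2$ these involve elliptic curves of positive degree. Our local equations are in the spirit of Hu--Li \cite{HL10}, and splitting a normal cone is the method of Coates--Manolache \cite{CM18}. We treat all subtori at once by modifying the universal Jacobian.

\subsection{Further work}

We work out the numerical form of Theorem~\ref{thmA} only for $r=3$, and we prove no comparison in higher genus. Such a comparison needs extra hypotheses: in each genus $g\geq2$, the number of curves meeting general conditions in a toric threefold can be infinite (Section~\ref{sec:higher}).

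\subsection{Notation and conventions}

We work over $\CC$, with fine and saturated logarithmic structures and rational Chow groups \cite{Ful98,Kre99}. The character lattice is $M$, and $T_V\subset T$ is the subtorus given by $V\subset N_\QQ$. The \emph{circuit} of a genus one curve is its minimal genus one subcurve. For a section $s$ of a smooth group scheme $G$ over a pure-dimensional stack $B$, we write
\[
e(G,s)=0_G^![B]\in A_*(s^{-1}(0)).
\]

\subsection{Outline}

Section~\ref{sec:background} recalls aligned curves and the Abel--Jacobi section. Section~\ref{sec:ws} gives equations for well-spaced curves and proves Theorem~\ref{thmA}. Section~\ref{sec:three} proves Theorem~\ref{thmB}. The examples in Section~\ref{sec:examples} prove Corollary~\ref{corC}.

\section{Aligned curves and the Abel--Jacobi section}\label{sec:background}

\subsection{Radial alignments}

Let $\Mt_{1,n}\to\Mbar_{1,n}$ be the logarithmic blowup on which the distances from the vertices of the dual graph to the circuit are totally ordered \cite{RSWI}. It is smooth, with normal crossings boundary.

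At a point $p$, let these distances be $0=\rho_0<\dots<\rho_k$. Deleting the closed disc of radius $\rho_l$ about the circuit divides the legs into the blocks of a partition $\pi_l$. By stability $\pi_{l+1}$ strictly refines $\pi_l$, and $\pi_k$ is the partition into singletons. The differences $\rho_{l+1}-\rho_l$ and the edge lengths of the circuit freely generate the characteristic monoid. The divisors $D_\pi$ through $p$ are the $D_{\pi_l}=\{t_l=0\}$ with $l<k$, where $t_l$ corresponds to $\rho_{l+1}-\rho_l$.

We obtain a flag $V_{\pi_0}\subset\dots\subset V_{\pi_k}=N_\QQ$. In particular, $V_\pi$ defines a locally constant subspace $V$ of dimension $j$ along $D_j$.

Suppose the tropical curve has a balanced map of degree $\Delta$. Then the slopes at the vertices within distance $\rho_l$ of the circuit span $V_{\pi_l}$. For separating edges and legs, membership in $V_{\pi_l}$ follows from balancing. Around the cycle the slope is constant modulo $V_{\pi_0}$, and this constant is zero because the cycle closes up. Thus, as a piecewise linear function, $\delta_j$ is the least radius within which the slopes span a space of dimension at least $j$.

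\subsection{Local coordinates}\label{sec:coords}

Put $t^{(l)}=t_0\cdots t_{l-1}$. Write the smooth curves near $p$ as $\CC^*/q^\ZZ$, with markings $x_1=1,x_2,\dots,x_n$. Choose the lifts so that $x_i/x_{i'}\to1$ when $i$ and $i'$ lie in one block of $\pi_0$.

Suppose $i$ is not the least element of its block of $\pi_0$. Let $l(i)\ge1$ be the first index for which $i$ is the least element of its block $S_i\in\pi_{l(i)}$. Let $i'$ be the least element of the block of $\pi_{l(i)-1}$ containing $i$, and set $\zeta_i=\log(x_i/x_{i'})$. Telescoping gives
\begin{equation}\label{eq:tele}
\sum_{i=1}^n u_i\log x_i=\sum_{S\in\pi_0}u_S\log x_{\min S}+\sum_i u_{S_i}\zeta_i .
\end{equation}
We use two properties of these coordinates.
\begin{enumerate}
\item[(C1)] The function $\zeta_i$ is a unit times $t^{(l(i))}$.
\item[(C2)] The forms $d\log q$, $d\log x_{\min S}$ (for $S\in\pi_0$ with $1\notin S$) and $d\log\zeta_i$ are a basis of the logarithmic cotangent space at $p$.
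\end{enumerate}
Both come from the usual plumbing description. On a rational component outside the circuit, put the inward node at $\infty$ and the branch containing the least marking at $0$. The $\zeta_i$ of its other branches are then the positions of these branches, multiplied by the product of the node parameters along the path to the circuit. So the $\zeta_i$ arise from node parameters and cross-ratios by an invertible monomial substitution. When the circuit is a cycle, the Tate curve shows the same for $q$ and the $x_{\min S}$. When it is smooth, these are ordinary coordinates.

\subsection{The Abel--Jacobi section}\label{sec:AJ}

Let $J$ be the universal Jacobian of multidegree zero. It is a smooth separated group scheme of relative dimension one, and $\Lie J=\EE^\vee$ is dual to the Hodge bundle. A \emph{model} is a pure-dimensional stack $\fB$, logarithmically smooth over $\Mt_{1,n}$, on which the section $\sum u_i\otimes[x_i]$ extends from the dense locus of smooth curves to a section $s$ of $N\otimes J$. We use two standard models.

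\emph{The rubber model.} Take a smooth logarithmic blowup $\widehat\cM$ of $\Mt_{1,n}$ for which the tropical curves admitting a balanced map of degree $\Delta$ form a subcomplex. The corresponding open substack is a model, and $s^{-1}(0)$ is proper \cite{Hol21,MW20}.

\emph{The mapping model.} The stack of balanced stable logarithmic maps to the Artin fan $[X/T]$ is logarithmically smooth over $\Mbar_{1,n}$ and has dimension $n$ \cite{AW18,RUK}. Let $\fB$ be its base change to $\Mt_{1,n}$. A map to $[X/T]$ determines a $T$-torsor on the curve. The class of this torsor is $s$, up to a sign convention, and a lift to $X$ is a trivialization of it. Thus $\Mt$ is a $T$-torsor over $s^{-1}(0)$. The obstruction theory relative to $\fB$ is given by $N\otimes H^\bullet(C,\cO_C)$, so $[\Mt]^\vir$ is the smooth pullback of $e(N\otimes J,s)$. It pushes forward to $[\cM]^\vir$.

If some marking has contact order zero, the product of the rubber model with $X$ may be used instead: after subdivision, its zero locus and class agree with $\Mt$ and $[\Mt]^\vir$ \cite{RUK}. All classes constructed below are Gysin pullbacks, so they are compatible with pushforward along subdivisions of models.

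\section{Well-spacedness}\label{sec:ws}

\subsection{Dilatations}\label{sec:dil}

Let $D=\{t=0\}$ be an effective Cartier divisor on a stack $B$. Let $G\to B$ be a smooth group scheme and $H\subset G|_D$ a smooth closed subgroup. The \emph{dilatation} $G'\to G$ along $H$ is the open part of the blowup of $H$ on which $t$ generates the exceptional ideal. It is a smooth group scheme over $B$, and a section of $G$ lifts to $G'$ exactly when its restriction to $D$ lies in $H$ \cite{MRR}. In suitable coordinates near the zero section,
\begin{equation}\label{eq:dil}
H=\{t=0,\ y=0\},\qquad G'\to G\text{ is }(x,y)\mapsto(x,ty).
\end{equation}
We write $J(-D)$ for the dilatation of $J$ along the zero section over $D$. Then $J(-D)(-D')=J(-D-D')$ and $\Lie J(-D)=\EE^\vee(-D)$.

A basis $\chi_1,\dots,\chi_r$ of $M$ is \emph{adapted} at $p\in\Mt_{1,n}$ if, for each $D_\pi$ through $p$, the $\chi_a$ with $a>\rk\pi$ vanish on $V_\pi$. Such a basis exists and remains adapted near $p$. For $I\subset\{0,\dots,r-1\}$, use it to define near $p$
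\[
G_I=\prod_{a=1}^r J\Bigl(-\sum_{i\in I,\ i<a}D_i\Bigr)\longrightarrow J^r=N\otimes J .
\]
In a change of adapted basis, $\chi_b$ occurs in $\chi'_a$ only if no $D_i$ with $b\le i<a$ passes through $p$. In that case the divisor in the $b$-th factor contains the divisor in the $a$-th. So the change of basis lifts uniquely to $G_I$, and these groups glue over $\Mt_{1,n}$.

For $j\notin I$, let $H_{I,j}\subset G_I|_{D_j}$ be the subgroup where the coordinates with $a>j$ vanish. This is also independent of the basis. By construction, $G_{I\cup\{j\}}$ is the dilatation of $G_I$ along $H_{I,j}$. Put $Q_{I,j}=\Lie G_I|_{D_j}/\Lie H_{I,j}$.

\begin{lemma}\label{lem:chern}
If $I=\{0,\dots,j-1\}$, then $c(Q_{I,j})=(1-\lambda-\delta_j)^{r-j}$. If $I=\{j+1,\dots,r-1\}$, then $H_{I,j}=(V\cap N)\otimes J$ and $c(Q_{I,j})=\prod_{a>j}(1-\lambda-\delta_a+\delta_{j+1})$.
\end{lemma}

\begin{proof}
If $j$ exceeds every element of $I$, then
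\[
Q_{I,j}=(N/V\cap N)\otimes\EE^\vee\bigl(-\textstyle\sum_{i\in I}D_i\bigr)\big|_{D_j}.
\]
As $V$ is locally constant, the first claim follows.

This sheaf is also the cokernel of $\Lie G_{I\cup\{j\}}\to\Lie G_I$. Adding the elements of an arbitrary $I$ in increasing order, we deduce that
\[
[\Lie G_I]=\sum_a\bigl[\EE^\vee\bigl(-\textstyle\sum_{i\in I,\,i<a}D_i\bigr)\bigr]
\]
in the $K$-theory of $\Mt_{1,n}$. For $I=\{j+1,\dots,r-1\}$ the first $j$ factors of $G_I$ are undilated. This identifies $H_{I,j}$, and subtracting $j[\EE^\vee]$ gives the second claim.
\end{proof}

\subsection{Equations}

Let $\fB$ be any model. We pull back the divisors and groups to $\fB$ without changing notation.

\begin{proposition}\label{prop:eq}
The section $s$ lifts to every $G_I$. Let $y_1,\dots,y_r$ be the coordinates of its lift to $G_{\{0,\dots,r-1\}}$ in a basis adapted at $p\in\fB$. If $y_1,\dots,y_j$ vanish at $p$, then their differentials are independent in the logarithmic cotangent space at $p$.
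\end{proposition}

\begin{proof}
We work in an analytic chart. Say that $a$ has \emph{level} $l$ if $l$ is least with $\rk\pi_l\geq a$. Then $\delta_a$ has local equation $t^{(l)}$. The $\chi_a$ of level $l$ give a basis of the dual of $V_{\pi_l}/V_{\pi_{l-1}}$, where $V_{\pi_{-1}}=0$.

Suppose $a$ has level $l\geq1$. By \eqref{eq:tele},
\[
\chi_a(s)=\exp\Bigl(\sum_{l(i)\geq l}\chi_a(u_{S_i})\,\zeta_i\Bigr)
\]
on smooth curves, and hence everywhere by density. By (C1) the exponent is divisible by $t^{(l)}$. This proves that $s$ lifts. Using the exponent divided by $t^{(l)}$ as coordinate on $J(-\delta_a)$, we have
\[
y_a=\sum_{l(i)\geq l}\chi_a(u_{S_i})\,\zeta_i/t^{(l)} .
\]
Suppose $y_a(p)=0$. Then the term $-y_a\,d\log t^{(l)}$ in $dy_a$ vanishes at $p$, and so do the terms with $l(i)>l$. Therefore
\begin{equation}\label{eq:dy}
dy_a(p)=\sum_{l(i)=l}\chi_a(u_{S_i})\,c_i\,d\log\zeta_i,\qquad c_i=(\zeta_i/t^{(l)})(p)\neq0 .
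\end{equation}

If $a$ has level $0$ and $y_a(p)=0$, then $y_a$ is a logarithm of $\chi_a(s)$. On smooth curves it differs from $\chi_a$ applied to \eqref{eq:tele} by a period. Since all $\zeta_i$ vanish at $p$,
\begin{equation}\label{eq:dy0}
dy_a(p)\equiv\sum_{S\in\pi_0,\ 1\notin S}\chi_a(u_S)\,d\log x_{\min S}\pmod{d\log q}.
\end{equation}

The vectors $u_S$ in \eqref{eq:dy0} span $V_{\pi_0}$, because $\sum u_i=0$. The vectors $u_{S_i}$ in \eqref{eq:dy} span $V_{\pi_l}/V_{\pi_{l-1}}$, because exactly one block of $\pi_l$ is omitted inside each block of $\pi_{l-1}$. Different levels involve disjoint parts of the basis (C2), and this basis stays independent on $\fB$ by logarithmic smoothness. The claim follows.
\end{proof}

\begin{definition}\label{def:W}
Let $\cW$ be the zero scheme of $s$ in $G_{\{0,\dots,r-1\}}$. Let $\cW_j$ be the zero scheme of $s|_{D_j}$ in $H_{\{0,\dots,j-1\},j}$. Put
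\[
[\cM_j]^\vir=e\bigl((V\cap N)\otimes J,\,s|_{D_j}\bigr).
\]
In the mapping model, the same symbols denote the pullbacks to $\Mt$.
\end{definition}

By Proposition~\ref{prop:eq} and the logarithmic Jacobian criterion, $\{y_1=\dots=y_j=0\}$ is logarithmically smooth of codimension $j$. In particular its interior is dense. We record three consequences.

First, $\cW=\{y_1=\dots=y_r=0\}$ is the closure of the locus of smooth curves, as in the introduction. The well-spaced space of \cite[Theorem B]{RSWII} is a logarithmically smooth compactification of the same locus. So the two fundamental classes have the same image in $A_*(\cM)$.

Second, $\cW_j$ is locally the Cartier divisor $D_j$ in $\{y_1=\dots=y_j=0\}$. Its components are therefore boundary divisors, and the characteristic monoid has rank one at their generic points. Since $\fB$ is Cohen--Macaulay, both $\cW$ and $\cW_j$ are cut out by regular sequences, and their Gysin classes are their fundamental cycles.

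Third, as sets,
\begin{equation}\label{eq:cover}
\Mt=\cW\cup\cW_0\cup\dots\cup\cW_{r-1}.
\end{equation}
Indeed, suppose $s(p)=0$ and $a$ is least with $y_a(p)\ne0$. Then $p$ lies on some $D_j$ with $j<a$, so $p\in\cW_j$.

\subsection{A residual formula}

\begin{lemma}\label{lem:res}
In the situation of \eqref{eq:dil}, let $B$ be pure-dimensional and let $Q=\Lie G|_D/\Lie H$ have rank $c\geq1$. If a section $s$ of $G$ lifts to a section $s'$ of $G'$, then
\[
e(G,s)=e(G',s')+\left\{\frac{c(Q)}{1+D}\right\}_{c-1}\cap e(H,s|_D).
\]
\end{lemma}

\begin{proof}
The kernel $K=\{x=0,\ ty=0\}$ of $G'\to G$ is the union of the zero section $B$ and the kernel $K'$ of the smooth map $G'|_D\to H$. The latter is the total space of $Q(-D)$.

Multiplying an ideal by a nonzerodivisor does not change its Rees algebra. So the normal cone of $K$ in $G'$ is the subscheme of $K\times_B\Lie G$ where $y\wedge\bar\xi=0$. Here $\bar\xi$ denotes the last $c$ coordinates of $\xi\in\Lie G$, which over $D$ give its image in $Q$. The cycle of this cone has two parts. The first is the whole bundle $\Lie G$ over $[B]$. The second is the locus $y\wedge\bar\xi=0$ in $K'\times_D\Lie G|_D$. It carries the multiplicities of $[D]$, because the ideal of $K$ is $(x,t)$ where $y\neq0$.

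The second part is the locus where $(y,\bar\xi)\colon\cO(D)\oplus\cO\to Q$ has rank at most one, and it has the expected codimension $c-1$. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful98},
\[
0_G^![G']=[B]+\{c(Q)/(1+D)\}_{c-1}\cap[K'] .
\]
Now $[B]=0_{G'}^![G']$ and $[K']=0_H^![G'|_D]$. Apply $s'^!$ and use the commutativity of Gysin maps.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

We pass from $G_\emptyset=N\otimes J$ to $G_{\{0,\dots,r-1\}}$ one index at a time. By Proposition~\ref{prop:eq} and Lemma~\ref{lem:res}, for $j\notin I$ we have
\[
e(G_I,s)-e(G_{I\cup\{j\}},s)=\left\{\frac{c(Q_{I,j})}{1+D_j}\right\}_{r-j-1}\cap e(H_{I,j},s|_{D_j}).
\]
We start at the virtual class and end at $[\cW]$. If the indices are added in increasing order, the right side is $A_j\cap[\cW_j]$ by Lemma~\ref{lem:chern}. If they are added in decreasing order, it is $B_j\cap[\cM_j]^\vir$. Summing gives \eqref{eq:A1} and \eqref{eq:A2} in every model. Pulling back to $\Mt$ proves the theorem. \qed

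\begin{remark}
If $\Delta$ spans only a subspace of dimension $r'<r$, then $s$ takes values in the corresponding subgroup. The virtual class is $(-\lambda)^{r-r'}$ times the Gysin class for that subgroup, and the argument applies to the latter with $r'$ in place of $r$.
\end{remark}

For $\chi\in M$, let $\DR(\chi)$ be the logarithmic double ramification cycle of $(\chi(u_1),\dots,\chi(u_n))$. In genus one this is an explicit divisor class \cite[Section 8]{HMPPS}.

\begin{corollary}\label{cor:DR}
Let $\chi_1,\dots,\chi_r$ be a basis of $M$. For each $\pi$, choose $\chi^\pi_1,\dots,\chi^\pi_{\rk\pi}\in M$ restricting to a basis of the dual of $V_\pi\cap N$. On a sufficiently fine $\widehat\cM$, the closure of the locus of smooth curves with $\sum u_i\otimes[x_i]=0$ has class
\[
\prod_{a=1}^r\DR(\chi_a)-\sum_{\rk\pi<r}B_{\rk\pi}\,D_\pi\prod_{a=1}^{\rk\pi}\DR(\chi_a^\pi).
\]
\end{corollary}

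\begin{proof}
The class $\DR(\chi)$ is the zero scheme of the Abel--Jacobi section for $\chi$, on the open set where a balanced function with slopes $\chi(u_i)$ on the legs exists. On $D_\pi$ such a function exists for every $\chi$ vanishing on $V_\pi$, with slope zero on the circuit. So each of the products above is supported in the rubber model, where it equals the corresponding Gysin class. Now push forward \eqref{eq:A2}.
\end{proof}

\section{Contributions in dimension three}\label{sec:three}

In this section we evaluate \eqref{eq:A1} in the setting of Section~\ref{sec:intro3}. Sections~\ref{sec:flat} and~\ref{sec:01} treat the terms $j=0,1$, and Section~\ref{sec:2} treats $j=2$.

\subsection{Negligible cycles}

Adding markings of contact order zero pulls back $s$ and the $D_j$, and is compatible with virtual classes. So we use the spaces with only the $n$ boundary markings, together with the $m$-th fibre power $\mathcal C^m$ of the universal curve. For an $n$-cycle $Z$, put
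\[
\langle Z\rangle=\int_{\mathcal C^m|_Z}\ev^*\varphi .
\]
Then $W=\langle\cW\rangle$ and $L=\langle[\Mt]^\vir\rangle$. Since $A_2=1$, Theorem~\ref{thmA} gives
\begin{equation}\label{eq:three}
L=W+\langle A_0\cap[\cW_0]\rangle+\langle A_1\cap[\cW_1]\rangle+\langle\cW_2\rangle,
\end{equation}
where $A_0=3\lambda^2+3\lambda D_0+D_0^2$ and $A_1=-2\lambda-2D_0-D_1$.

Call a family of maps \emph{negligible} if the images $f(C)\subset X$ vary in a family of dimension less than $n$. If $Z$ is negligible, then $\ev(\mathcal C^m|_Z)$ has dimension less than $n+m$, so $\langle Z\rangle=0$.

Let $\cR$ be the space of genus zero logarithmic stable maps of degree $\Delta$, so that $L^0=\langle\cR\rangle$. It is irreducible of dimension $n$ \cite{Ran17}. Let $\cR^\circ$ be the dense open set of smooth curves meeting $T$.

\subsection{Flattening the circuit}\label{sec:flat}

Let $\cU\subset\Mt$ be the set of maps having a rational component $R$ such that $R$ lies outside the circuit, $f(R)$ meets $T$, and the $n$ markings retract to distinct points of $R$. Then $f|_R\in\cR^\circ$ accounts for the whole curve class. By stability, the rest of $C$ is a contracted genus one subcurve, attached at one node and carrying at most one marking.

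The only partitions occurring on $\cU$ are therefore the one-block partition, of rank $0$, and the partitions into $\{i\}$ and its complement, of rank $1$. So $\cU$ is open in $\cM_0\cup\cM_1$ and disjoint from $\cM_2$.

\begin{lemma}\label{lem:flat}
The family $(\cM_0\cup\cM_1)\smallsetminus\cU$ is negligible.
\end{lemma}

\begin{proof}
A logarithmic map $f$ over the standard logarithmic point gives a balanced map $h\colon\Gamma\to N_\RR$. It also gives, for each vertex $\nu$, a rational map $f_\nu\colon C_\nu\dashrightarrow T$ whose orders at the special points are the slopes of $h$, with $f|_{C_\nu}=\lim_{t\to0}t^{h(\nu)}f_\nu$. At a node of slope $u$, the two branches have the same value in $T/T_{\QQ u}$. Conversely, in genus zero all such data come from a logarithmic map, since rescaling the smoothing parameter of a node matches the leading coefficients there; compare \cite{NS06}.

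Let $f\in\cM_0\cup\cM_1$. Then $V=V_{\pi_0}$ has dimension at most one, and the maps $f_\nu$ on the circuit all land in one coset $O$ of $T_V$. Replace the circuit of $\Gamma$ by its image under $h$, which is a segment or a point. Put a vertex under each old vertex, add the weights of edges that are identified, and reattach the remaining edges and legs. The result is a balanced tree.

Give each new vertex a copy of $\PP^1$ and a rational map to $O$ with the prescribed orders. This map is onto $O$, because if $V\neq0$ every new vertex has a nonzero slope. So each edge of slope zero can be attached at a point with the required value; if such points coincide, we insert a contracted component. For edges of nonzero slope the matching is automatic. After stabilizing we obtain $f'\in\cR$ whose image contains $f(C)$.

If $f'\in\cR^\circ$, its source is a component whose slopes span $N_\QQ$. That component is not one of the new ones, so $f\in\cU$. Otherwise $f'$ lies in $\cR\smallsetminus\cR^\circ$, which has dimension less than $n$.
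\end{proof}

\subsection{Ranks zero and one}\label{sec:01}

\begin{proposition}\label{prop:01}
We have
\[
\langle A_0\cap[\cW_0]\rangle=-\frac{n-2}{24}L^0,\qquad
\langle A_1\cap[\cW_1]\rangle=-\sum_{i=1}^n\frac{w_i^2-1}{24}L^0 .
\]
\end{proposition}

\begin{proof}
Let $j\in\{0,1\}$. The map $\cU\cap\cW_j\to\cR^\circ$ sending $f$ to $f|_R$ preserves the cycle $f_*[C]$. It is proper, because if $f|_R$ converges in $\cR^\circ$, then the stable limit of $f$ is that limit with a contracted genus one curve attached. By Lemma~\ref{lem:flat}, the number we want is therefore $L^0$ times the degree of $A_j$ on a general fibre.

At the generic points of $\cU\cap\cW_j$ the characteristic monoid has rank one. The length of the edge adjacent to $R$ can be varied independently of any other edge, so at these points $C$ has only one node. There the tropical map is determined by that length, with no constraint. So $\fB\to\Mbar_{1,n}$ is strict and logarithmically \'etale, hence \'etale, and $\cW_j$ is reduced. We may thus compute on the closure of the fibre in $\Mbar_{1,n}$.

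For $j=0$ the fibre is $\Mbar_{1,1}\times R$, where the second factor records the point of attachment. On it $D_0=-\lambda-\psi$, where $\psi=c_1(\omega_R(\sum x_i))$ has degree $n-2$. Since $\lambda^2=\psi^2=0$, we get $A_0=-\lambda\psi$. Its degree is $-(n-2)/24$.

For $j=1$ the fibre has one piece for each marking $i$. It is the closure in $\Mbar_{1,2}$ of the locus where $x_i$ and the node differ by a nonzero $w_i$-torsion point. This has degree $w_i^2-1$ over $\Mbar_{1,1}$. It misses $D_0$, because nonzero torsion points do not specialize to zero in characteristic $0$. So the cotangent line at the node is $\EE$, and $D_1=-\lambda$. Thus $A_1=-\lambda$, of degree $-(w_i^2-1)/24$.
\end{proof}

\subsection{Rank two}\label{sec:2}

We recall the fan displacement formula. Let $Z$ be a proper smooth Deligne--Mumford stack of dimension $k$ with normal crossings boundary. Let $\ev$ be a logarithmic map from $Z$ to a smooth complete toric variety $Y$, and let $c\in A^k(Y)$. Then for generic $v$,
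\begin{equation}\label{eq:fan}
\int_Z\ev^*c=\sum_{\ev(\sigma)\cap(v+\tau)\neq\emptyset}w(\sigma)\,c(\tau)\,[N_Y:\ev(N_\sigma)+N_\tau].
\end{equation}
Here $\sigma$ runs over the $k$-dimensional cones of $Z$, the weight $w(\sigma)$ is the degree of the corresponding zero-dimensional stratum, and $\tau$ runs over the cones of codimension $k$ of $Y$. This combines \cite{FS97} with the compatibility of tropicalization and pushforward \cite{Gro18}, as in the proof of \cite[Theorem B]{CK26}.

\begin{proposition}\label{prop:2}
For generic $v$ and $\ell\gg0$, the sum \eqref{eq:P} is finite and equals $\langle\cW_2\rangle$.
\end{proposition}

\begin{proof}
Restore the $m$ markings. Take as model a smooth logarithmic blowup of the product of the rubber model with $X$, with simple normal crossings boundary, such that $\ev$ sends each cone into a cone of $X^m$. Its cones subdivide the cones of tropical maps to $N_\RR$, with the same lattices. The divisor $D_2$ corresponds to the function $\delta=\delta_3-\delta_2$, which on a planar curve is the depth. By the description of $\cW_2$ following Definition~\ref{def:W},
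\[
[\cW_2]=\sum_{\delta(\rho)>0}\delta(\rho)\,[Z_\rho].
\]
Here $\rho$ runs over primitive generators of rays, and each $Z_\rho$ is proper and smooth of dimension $n+m$, with normal crossings boundary.

\smallskip
\textbf{1. Reduction to half-lines.} Let $\kappa$ be the cone of $X^m$ containing $\ev(\rho)$ in its relative interior. Apply \eqref{eq:fan} to the map from $Z_\rho$ to the closed stratum of $\kappa$. A cone $\sigma\ni\rho$ of dimension $n+m+1$ and a cone $\tau\supset\kappa$ contribute exactly when $\ev(\sigma)$ meets $v+\tau+\operatorname{Span}\kappa$. Adding a large multiple of $\rho$, we see that this holds exactly when $\sigma\cap\ev^{-1}(v+\tau)$ is a half-line with direction $\rho$.

Conversely, suppose $\sigma\cap\ev^{-1}(v+\tau)$ is a half-line. Its recession cone $\sigma\cap\ev^{-1}(\tau)$ is a face of $\sigma$, and so is a ray of the complex. Hence $\langle\cW_2\rangle$ is a sum over those half-lines along which $\delta$ is unbounded. Since $\rho$ is primitive and generates the kernel of $N_\sigma\to N^m/N_\tau$, such a half-line contributes
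\[
w(\sigma)\,\varphi(\tau)\,\delta(\rho)\,[N^m:\ev(N_\sigma)+N_\tau]
=w(\sigma)\,\varphi(\tau)\,|\det(\ev,\delta)| .
\]
As $v$ is generic, in each cone of dimension at most $n+m+1$ the curves meeting the conditions form a finite union of points, segments and half-lines. For $\ell\gg0$, the level set $\delta=\ell$ meets each half-line along which $\delta$ is unbounded once, in its interior, and meets nothing else.

\smallskip
\textbf{2. Only planar curves occur.} Suppose that $\Gamma$ meets the conditions and that the image of its circuit lies in a line. Flattening the circuit gives a rational tropical curve $\Gamma'$ meeting the conditions. Take a vertex of $\Gamma$ at distance $\delta_3$ from the circuit, and consider the part of the path to it between the radii $\delta_2$ and $\delta_3$. A general point of this part has at least two legs beyond it. It also has at least two legs on the other side, because a partition of rank two has at least three blocks. So this part of the path survives among the bounded edges of the stabilization of $\Gamma'$. Only finitely many stable rational tropical curves meet the conditions. Hence $\delta(\Gamma)$ is bounded.

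For $\ell\gg0$ the cycle therefore spans at least a plane, and it spans exactly a plane since $\delta>0$. A type with $e$ bounded edges then has a cone of dimension $e-2+3$. This reaches $n+m+1$ only when $e=n+m$, that is, when the type is trivalent.

\smallskip
\textbf{3. The weights.} Let $\sigma$ be a maximal cone in a planar type. Its stratum in the model is a torsor under a two-dimensional torus. The cocharacter lattice of this torus is the image of the map $\ZZ^{E(\Gamma)}\to V\cap N$ which sends edge lengths to the total displacement around the oriented cycle. There are no automorphisms, as the cycle has at least three vertices.

Neither $D_0$ nor $D_1$ meets this stratum, so $\cW_2$ is cut out on it by $s$, with values in $T_V$. In the coordinates of Section~\ref{sec:coords}, the restriction of $s$ is a constant times the monomial in the node parameters of the cycle whose exponents are the slopes. It is thus a translate of an isogeny onto $T_V$ of degree $\lp(\Gamma)$. So $w(\sigma)=\lp(\Gamma)$.
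\end{proof}

Substituting Propositions~\ref{prop:01} and~\ref{prop:2} in \eqref{eq:three} proves Theorem~\ref{thmB}. \qed

\section{Examples}\label{sec:examples}

In this section $X$ is a threefold and $\Delta$ is the transverse degree of $\beta$, so $n=c_1(X)\cdot\beta$.

\subsection{Points on Fano threefolds}

We prove Corollary~\ref{corC}(i) by showing that no $f\in\cW_2$ passes through $m=n/2$ general points. Suppose one does. Let $C_1,\dots,C_k$ be the components of $f(C)$ which contain some of the points. Say $C_i$ contains $b_i$ points and has $n_i\leq c_1(X)\cdot C_i$ branches at the boundary.

If $C_i$ is rational, it moves in a family of dimension $n_i$, so $2b_i\leq n_i$. Otherwise it is the image of the circuit and lies in a translate of a proper subtorus, so $b_i=1$ and $n_i\geq3$. As $X$ is Fano,
\[
2m\le\sum 2b_i\le\sum n_i\le c_1(X)\cdot\beta=2m .
\]
Equality holds throughout. So $f_*[C]=\sum C_i$, each point lies on just one $C_i$, and each $C_i$ is one of finitely many rational curves of transverse degree through its own points. A general translate of one such curve by $T$ misses any other. Since the points are general, the $C_i$ are disjoint, and so $k=1$.

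Thus $C$ has a single non-contracted component, and its slopes span $N_\QQ$. As $f$ lies over $D_2$, there is a connected genus one subcurve whose slopes span a plane. It must be contracted to a point in an orbit of codimension at most one. Then its slopes lie on a line, a contradiction. \qed

\subsection{Products of projective spaces}

\begin{proposition}\label{prop:hom}
Let $X$ be $\PP^3$, $\PP^2\times\PP^1$ or $(\PP^1)^3$. Each non-negligible component of $\cW_2$ has multiplicity one. Its general member is transverse to the boundary and has source $E\cup R$, where $E$ is smooth of genus one and $R\cong\PP^1$. The curve $E$ maps non-constantly to a fibre of the projection onto a factor $\PP^1$.
\end{proposition}

\begin{proof}
Let $Y_\beta$ be the set of cycles $f_*[C]$ of ordinary genus one stable maps of class $\beta$. A general translate of such a map by $\operatorname{Aut}^0(X)$ is transverse to the boundary, and so underlies a logarithmic map. By \eqref{eq:cover} and Lemma~\ref{lem:flat}, it follows that $\dim Y_\beta\leq n$.

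The support of a non-reduced cycle in $Y_\beta$ belongs to some $Y_{\beta'}$, where $c_1(X)\cdot\beta'<n$ and $\beta'$ still has positive degree on each factor. So the non-reduced cycles form a set of dimension less than $n$.

A non-negligible component of $\cW_2$ therefore dominates a component of $Y_\beta$, which is invariant under $\operatorname{Aut}^0(X)$. The cycle of its general member $f$ is thus reduced and meets the boundary transversely at smooth points. Also $f\notin\cM_0\cup\cM_1$, by Lemma~\ref{lem:flat} and because $\cU\cap\cM_2=\emptyset$. A connected subcurve contracted to a boundary point has one attaching node and one marking. By stability it would have genus one, which would put $f$ in $\cM_1$. So no component maps to the boundary, and all bounded edges have slope zero.

Consequently $\fB\to\Mt_{1,n}$ is strict at $f$. The component is then reduced, and $f$ lies over a single $D_\pi$ and no other boundary divisor. So $C$ is a smooth genus one curve $E$ with smooth rational tails. If there were two or more tails, varying the alignment would give a positive-dimensional family in $\cW_2$ with constant image. Hence there is one tail. Finally, the markings on $E$ form a balanced collection of ray generators spanning a plane, which forces $E$ into a fibre as stated.
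\end{proof}

For $\PP^3$ there is no such projection, and Corollary~\ref{corC}(ii) follows.

\begin{example}
There are $4$ elliptic and $58$ rational quartics in $\PP^3$ through $2$ lines and $7$ points \cite{Get97}. Hence
\[
L=(4!)^4\Bigl(4-\frac{14}{24}\cdot58\Bigr)=-(4!)^4\,\frac{179}{6},
\]
in place of the value $-(4!)^4\frac{191}6$ in \cite{Koy26}.
\end{example}

\begin{proof}[Proof of Corollary~\ref{corC}(iii)]
A smooth elliptic curve has no map of degree one to $\PP^1$, so $W=0$. A curve meeting the conditions projects to a plane curve of degree $d$ through $3d$ general points, so $L^0=0$. Thus $L=P$.

By Proposition~\ref{prop:hom} and Kleiman transversality, $P$ is $(d!)^3$ times the number of marked curves $E\cup R$ meeting general conditions. If $R$ had positive degree over $\PP^2$, the projection would pass through at most $3d-1$ general points. So $E$ projects to one of the $N_d$ plane curves, and $R=\mathrm{pt}\times\PP^1$.

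Neither $E$ nor $R$ can meet both the point and the line. If $E$ contains the point, then $R$ is attached at one of the $d$ points over the line. If $R$ contains the point, then $E$ lies in the fibre containing the line, and the marking is at one of their $d$ intersections. The total is $2dN_d$.
\end{proof}

\subsection{Higher genus}\label{sec:higher}

Take $X=\PP^2\times\PP^1$ and $\beta=(2,g+1)$, so that $n=2g+8$. For each line $\Lambda\subset\PP^2$, the smooth curves of class $\beta$ in $\Lambda\times\PP^1$ have genus $g$ and move in a linear system of dimension $3g+5$. Varying $\Lambda$ gives a family of dimension $3g+7=n+g-1$, whose general member is transverse to the boundary. So for $g\geq2$, infinitely many of these curves meet $n$ general complete intersection curves of very ample divisors. Thus genus one is the largest genus in which the count on the left of Theorem~\ref{thmB} is finite for all toric threefolds and all spanning degrees.

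\end{document}
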